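\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Combination of solutions in arbitrary domains]{Combination of solutions of elliptic equations in arbitrary domains: sharp conditions, equality cases and rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen Salani's theorem comparing solutions of elliptic equations in two sets and in their Minkowski combination. The concavity assumption is replaced by a weaker condition, which is necessary for the local form of the result, and the sets need be neither convex nor smooth. Under the original assumption, equality at one pair of points forces the sets to be convex and homothetic. The theorem now covers the $2$-Hessian operator in nonconvex sets, while its conclusion is false for Pucci's maximal operator. We also study whether volume can replace mean width in the related rearrangement inequalities. The Faber--Krahn inequality holds for Pucci's minimal operator in an explicit range of ellipticity ratios and fails for large ratios. For the maximal operator it fails for every ratio greater than one.
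\end{abstract}

\maketitle

\section{Introduction}

Many inequalities of Brunn--Minkowski type come from a pointwise comparison between solutions of Dirichlet problems. Let $\Omega_0,\Omega_1\subset\R^n$ be bounded open sets, let $\mu\in(0,1)$, and put $\Omega_\mu=(1-\mu)\Omega_0+\mu\Omega_1$. For $i=0,1,\mu$ consider
\[
(P_i)\qquad
\begin{cases}
F_i(x,u_i,Du_i,D^2u_i)=0&\text{in }\Omega_i,\\
u_i>0\ \text{ in }\Omega_i,\qquad u_i=0&\text{on }\partial\Omega_i .
\end{cases}
\]
Denoting by $M_p$ the weighted mean of order $p$, the comparison reads
\begin{equation}\label{main}
u_\mu\big((1-\mu)x_0+\mu x_1\big)\ge M_p\big(u_0(x_0),u_1(x_1);\mu\big)
\qquad\text{for }x_0\in\Omega_0,\ x_1\in\Omega_1 .
\end{equation}
The model case is the torsion equation $\Delta u+1=0$, with $p=1/2$. Salani \cite[Theorem 4.1]{S} proved \eqref{main} for convex sets, classical solutions $u_0,u_1$ and $0\le p<1$. He assumed a concavity condition $(A_{\mu,p})$ on the operators and, if $p>0$, a Hopf condition at every boundary point. By averaging over rotations, he then compared the solution in a convex set with the solution in the ball of the same mean width.

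Under concavity conditions of the same kind, the method was extended to viscosity solutions and nonconvex sets by Ishige, Liu and Salani \cite{ILS}, for parabolic equations, and by Crasta and Fragal\`a \cite{CF}, for principal eigenvalues. The latter authors left the equality case as an open problem; for the Laplacian in convex sets it is due to Colesanti \cite{Col}. Outside the concave framework, Li, Ma, Qiu and Salani \cite{LMQS} recently obtained Brunn--Minkowski inequalities for the $2$-Hessian operator in smooth uniformly convex sets. Our results are the following.

\smallskip
(a) \emph{The structure condition.} We prove \eqref{main} for arbitrary bounded open sets, viscosity solutions and $p\in\R$, under a condition strictly weaker than $(A_{\mu,p})$ (Theorem \ref{thm1}). For uniformly elliptic equations with a nonnegative source and $p<1$, no Hopf condition is needed. Under a mild nondegeneracy assumption, the new condition is also necessary for the local form of the theorem (Proposition \ref{converse}). It holds for the $2$-Hessian operator, so the inequalities of \cite{LMQS} extend to nonconvex sets (Theorem \ref{hess}).

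(b) \emph{Equality.} Under Salani's condition, equality in \eqref{main} at a single pair of points forces the three sets to be convex and homothetic (Theorem \ref{thm2}). This solves the problem of \cite{CF} for all operators independent of the gradient, including Pucci's minimal operator $\M^-$ (Corollary \ref{BM}).

(c) \emph{Pucci's maximal operator.} For the equation $\M^+(D^2u)+1=0$, inequality \eqref{main} fails in convex sets for every $p$, as soon as the ellipticity constants differ. If $n\ge3$, the solution in a convex set can even have a nonconvex superlevel set (Theorem \ref{thm3}).

(d) \emph{Volume in place of mean width.} Birindelli and Leoni \cite{BL} asked whether the ball minimizes the principal eigenvalue of $\M^+$ among sets of given volume; see \cite{BL,MV} for special families of sets. We show that it is not even a local minimizer. For $\M^-$ the ball is a minimizer in an explicit range of ellipticity ratios, and it is not a minimizer for large ratios (Theorem \ref{FK}). The closest positive result we know is that of Crasta and Fragal\`a \cite{CF2} for the normalized $p$-Laplacian with $p\ge2$.

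\smallskip
We do not settle the equality case for the singular or degenerate operators of \cite{CF}. For $\M^-$, the exact range of ratios in (d) remains open, and so does the case of convex sets and large ratios.

Section 2 collects preliminary facts, and Section 3 deals with the convolution of functions on arbitrary open sets. The main theorems are stated in Section 4 and proved in Section 5. Rearrangements are the subject of Section 6, and Section 7 contains the applications.

\section{Notation and preliminaries}

Throughout, $n\ge2$, $\mu_0=1-\mu$ and $\mu_1=\mu$. A domain is a connected open set, and $\omega_n$ is the volume of the unit ball. We denote by $S_n$ the space of symmetric matrices, and we write $A[h]=\langle Ah,h\rangle$ and $|A|^2=\tr A^2$. For $s_0,s_1>0$,
\[
M_p(s_0,s_1;\mu)=(\mu_0s_0^p+\mu_1s_1^p)^{1/p}\quad(p\ne0),\qquad M_0(s_0,s_1;\mu)=s_0^{\mu_0}s_1^{\mu_1}.
\]
These means are extended by continuity to $s_0,s_1\ge0$.

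\subsection{Viscosity solutions}
An operator $F(x,s,\xi,X)$ on $\Omega\times(0,\infty)\times\R^n\times S_n$ is always continuous and nondecreasing in $X$. Subsolutions satisfy $F\ge0$ and supersolutions $F\le0$, in the viscosity sense \cite{UG} unless they are called classical.

We call $F$ \emph{strictly elliptic} if it increases strictly when a nonzero $P\ge0$ is added to $X$. We call it \emph{regular} if, on each compact set, this increase is at least $c\tr P$ with $c>0$, and $F$ is Lipschitz in $(s,\xi,X)$ uniformly in $x$. Given $0<\lambda\le\Lambda$, the Pucci operators $\M^+(X)$ and $\M^-(X)$ are the maximum and the minimum of $\tr(QX)$ over $\lambda I\le Q\le\Lambda I$.

\subsection{Principal eigenvalues}\label{eig}
Let $F:S_n\to\R$ be concave or convex, positively $1$-homogeneous, and such that $\M^-(X-Y)\le F(X)-F(Y)\le\M^+(X-Y)$. For a bounded domain $\Omega$, let $\ell_F(\Omega)$ be the supremum of the $\ell$ for which $F(D^2u)+\ell u=0$ has a positive supersolution in $\Omega$. Then $\ell_F(t\Omega)=t^{-2}\ell_F(\Omega)$.

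If $\Omega$ is smooth, there is a positive eigenfunction in $C^2(\Omega)\cap C(\overline\Omega)$ vanishing on $\partial\Omega$, unique up to a factor. Moreover, a positive subsolution vanishing on $\partial\Omega$ can exist only if $\ell\ge\ell_F(\Omega)$. See \cite{QS}, and \cite{CC} for the regularity.

For general $\Omega$, exhaustion and the Harnack inequality show that $\ell_F(\Omega)$ is the infimum of $\ell_F(D)$ over smooth domains $D\Subset\Omega$. They also give a positive $C^2$ solution with $\ell=\ell_F(\Omega)$. If $\Omega$ is Lipschitz, the usual exterior cone barriers show that this solution vanishes continuously on $\partial\Omega$.

\subsection{Two geometric tools}
The first is Bony's invariance theorem \cite{Bony}.

\begin{lemma}\label{bony}
Let $\mathcal C$ be relatively closed in an open set $O\subseteq\R^N$, and let $X$ be a locally Lipschitz vector field on $O$. Suppose that $\langle X(\bar z),\bar z-z^*\rangle=0$ whenever a closed ball in $O$ with center $z^*$ meets $\mathcal C$ at exactly one point $\bar z$, lying on its boundary. Then every integral curve of $X$ that meets $\mathcal C$ lies in $\mathcal C$.
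\end{lemma}

The second is a one-sided form of the volumetric Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. Here $H$ is the sum of the principal curvatures, positive for balls, and $H^+=\max\{H,0\}$.

\begin{lemma}\label{mink}
If $E\subset\R^n$ is a smooth bounded open set with $|E|=\omega_nr^n>0$, then
\[
\int_{\partial E}\frac{H^+}{n-1}\ge n\omega_nr^{n-2}.
\]
\end{lemma}

\begin{proof}
For $n=2$, an outer boundary curve has total curvature $2\pi$. Let $n\ge3$, and fill the holes of $E$, if any. For $1<q<n$, let $w$ be the $q$-capacitary potential of $E$ and $C_q$ its $q$-capacity, normalized to be $1$ for the unit ball. The two effective inequalities of \cite{AFM} (stated in Section 2.2 there) are
\[
\Big(\frac{n-q}{q-1}\Big)^{q}n\omega_n\,C_q^{\frac{n-q-1}{n-q}}\le\int_{\partial E}|Dw|^q\le\frac{n-q}{q-1}\int_{\partial E}|Dw|^{q-1}\frac{H}{n-1}.
\]
The same paper proves that, as $q\to1$, $n\omega_nC_q$ tends to the perimeter of the outward minimizing hull of $E$. This perimeter is at least $n\omega_nr^{n-1}$, by the isoperimetric inequality. Replace $H$ by $H^+$, apply H\"older's inequality, and let $q\to1$.
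\end{proof}

\section{The $(p,\mu)$-convolution in arbitrary open sets}

For $i=0,1$, let $u_i\in C(\overline\Omega_i)$ be positive in $\Omega_i$ and zero on $\partial\Omega_i$. Following \cite{S}, for $p\in\R$ and $x\in\overline\Omega_\mu$ set
\[
u_{p,\mu}(x)=\max\big\{M_p(u_0(x_0),u_1(x_1);\mu):\ x_i\in\overline\Omega_i,\ \mu_0x_0+\mu_1x_1=x\big\}.
\]

\begin{lemma}\label{conv}
The function $u_{p,\mu}$ is continuous in $\overline\Omega_\mu$, positive in $\Omega_\mu$ and zero on $\partial\Omega_\mu$. If $(x_0,x_1)$ is a maximizing pair for $x\in\Omega_\mu$, then $x_i\in\Omega_i$ for at least one $i$, and for both if $p\le0$.
\end{lemma}

\begin{proof}
Positivity in $\Omega_\mu$ is clear, and it implies the last assertion. Since the sets are open,
\[
\mu_0\overline\Omega_0+\mu_1\Omega_1=\mu_0\Omega_0+\mu_1\overline\Omega_1=\Omega_\mu .
\]
So a point of $\partial\Omega_\mu$ is a combination of boundary points only, and $u_{p,\mu}$ vanishes there. Upper semicontinuity follows from compactness. Lower semicontinuity in $\Omega_\mu$ follows by moving an interior point of a maximizing pair.
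\end{proof}

Let $\Phi(s)=s^p/p$ for $p\ne0$, and $\Phi(s)=\log s$ for $p=0$. This function is increasing, and it turns $M_p$ into the arithmetic mean. With $v_i=\Phi(u_i)$, the equation in $(P_i)$ becomes $G_i(x,u_i,Dv_i,D^2v_i)=0$, where
\[
G_i(x,s,\theta,A)=F_i\big(x,\,s,\,s^{1-p}\theta,\,s^{1-p}A+(1-p)s^{1-2p}\,\theta\otimes\theta\big).
\]
Sub- and supersolutions, strict ellipticity and regularity are all preserved by this change of variable. Given $s_0,s_1>0$, we shall write
\begin{equation}\label{ai}
s=M_p(s_0,s_1;\mu),\qquad a_i=(s_i/s)^p,\qquad\text{so that}\quad\mu_0a_0+\mu_1a_1=1 .
\end{equation}

\section{The main theorems}

Consider points $x_i\in\Omega_i$, numbers $s_i>0$, a vector $\theta\in\R^n$ and matrices $A_0,A_1,A\in S_n$. Our structure conditions concern the implication
\begin{equation}\label{imp}
G_i(x_i,s_i,\theta,A_i)\ge0\ \ (i=0,1)\quad\Longrightarrow\quad G_\mu(\mu_0x_0+\mu_1x_1,s,\theta,A)\ge0 .
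\end{equation}

\noindent\textbf{Assumption $(S_{\mu,p})$.} \emph{Implication \eqref{imp} holds whenever}
\begin{equation}\label{mat}
\mu_0A_0[h_0]+\mu_1A_1[h_1]\le A[\mu_0h_0+\mu_1h_1]\qquad\text{for all }h_0,h_1\in\R^n .
\end{equation}

\noindent\textbf{Assumption $(T_{\mu,p})$.} \emph{Implication \eqref{imp} holds whenever $A=\mu_0a_0^2A_0+\mu_1a_1^2A_1$.}

\medskip
Taking $h_i=a_ih$ in \eqref{mat} shows that $(T_{\mu,p})$ implies $(S_{\mu,p})$. Salani's condition $(A_{\mu,p})$ asks that, for fixed $\theta$, the value of $G_\mu$ at the arithmetic mean of the variables
\[
\big(x_i,\ \Phi(s_i),\ s_i^{2p}A_i+(1-p)s_i^p\,\theta\otimes\theta\big),\qquad i=0,1,
\]
be at least $\min\{G_0,G_1\}$. That mean corresponds to $s$ and to the matrix $A$ in $(T_{\mu,p})$. Hence
\[
(A_{\mu,p})\ \Longrightarrow\ (T_{\mu,p})\ \Longrightarrow\ (S_{\mu,p}).
\]
Section \ref{sechess} shows that the second implication cannot be reversed. Inequality \eqref{mat} goes back to the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. Here the matrices may be indefinite, as is required in nonconvex sets.

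When $p>0$, we need one of the following two conditions, for both $i=0,1$.
\begin{itemize}
\item[(B1)] $\limsup_{y\to x}u_i(y)^p/|y-x|=+\infty$ for every $x\in\partial\Omega_i$.
\item[(B2)] $F_i$ is strictly elliptic and, for all $x\in\partial\Omega_i$, $\theta\ne0$ and $K>0$, there are points $(y,\sigma)$ arbitrarily close to $(x,0)$ with $G_i(y,\sigma,\theta,-KI)\ge0$.
\end{itemize}
The Hopf condition of \cite{S} implies (B1) for $p<1$. Condition (B2) does not involve the solutions or the shape of the sets. It holds if $0<p<1$ and $F_i$ is strictly elliptic with $F_i(x,s,\xi,X)\ge\M^-(X)-L(s+|\xi|)$. Indeed, for small $\sigma$,
\[
G_i(y,\sigma,\theta,-KI)\ge\lambda(1-p)\sigma^{1-2p}|\theta|^2-C\sigma^{1-p}>0 .
\]

\begin{theorem}\label{thm1}
Let $\Omega_0,\Omega_1$ be bounded open sets and $p\in\R$. For $i=0,1$, let $u_i\in C(\overline\Omega_i)$ be a viscosity subsolution of $F_i=0$, positive in $\Omega_i$ and zero on $\partial\Omega_i$. Assume $(S_{\mu,p})$ and, if $p>0$, either {\rm(B1)} or {\rm(B2)}.

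Then $u_{p,\mu}$ is a viscosity subsolution of $(P_\mu)$. In particular, \eqref{main} holds if $u_\mu$ solves $(P_\mu)$ and the comparison principle holds between $u_\mu$ and the continuous subsolutions of $(P_\mu)$.
\end{theorem}

Some boundary condition is needed when $p>0$. For example, take $p=1$, $\Omega_0=\Omega_1$ a ball, $F_0=F_\mu=1-|\xi|$ and $F_1=2-|\xi|$. Then $(T_{\mu,1})$ holds, but \eqref{main} fails at the center.

The structure condition is optimal in the following local sense.

\begin{proposition}\label{converse}
For $i=0,1$, let $F_i$ be strictly elliptic and let $G_i(x,s,\theta,0)$ never vanish. (The latter holds if $p\le1$ and $F_i(x,s,\xi,0)>0$.) Suppose that $(S_{\mu,p})$ fails.

Then there are smooth positive strict subsolutions of $F_i=0$ on closed balls $B_i\subset\Omega_i$ with the following property. Near the combination of the centers, their $(p,\mu)$-convolution is smooth, is attained at interior points, and satisfies $F_\mu<0$.
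\end{proposition}

Next we describe the equality case. No convexity or smoothness of the sets is assumed.

\begin{theorem}\label{thm2}
Let $\Omega_0,\Omega_1$ be bounded domains and $p\in\R$. Let $F_0,F_1,F_\mu$ be regular and satisfy $(T_{\mu,p})$. For $i=0,1$, let $u_i\in C^2(\Omega_i)\cap C(\overline\Omega_i)$ be a positive classical subsolution vanishing on $\partial\Omega_i$. Let $u_\mu\in C(\Omega_\mu)$ be a viscosity supersolution satisfying \eqref{main}.

If equality holds in \eqref{main} for one pair $(\bar x_0,\bar x_1)\in\Omega_0\times\Omega_1$, then there are a convex open set $D$ and a positive function $U$ on $D$, with $\Phi(U)$ concave, such that
\[
\Omega_i=\bar x_i+a_iD,\qquad u_i(\bar x_i+a_ih)=u_i(\bar x_i)\,U(h)\qquad(h\in D,\ i=0,1,\mu).
\]
Here $\bar x_\mu=\mu_0\bar x_0+\mu_1\bar x_1$, $a_\mu=1$, and $a_0,a_1$ are given by \eqref{ai} with $s_i=u_i(\bar x_i)$.
\end{theorem}

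Finally, uniform ellipticity and rotation invariance cannot take the place of a structure condition.

\begin{theorem}\label{thm3}
Let $\Lambda>\lambda$ and $F_0=F_1=F_{1/2}=\M^+(D^2u)+1$. There are bounded convex domains $\Omega_0,\Omega_1\subset\R^n$ and points $x_i\in\Omega_i$ such that
\begin{equation}\label{fail}
u_{1/2}\Big(\frac{x_0+x_1}2\Big)<\min\{u_0(x_0),u_1(x_1)\}.
\end{equation}
Moreover, there is a bounded convex domain in $\R^{n+1}$ in which the solution of the same Dirichlet problem has a nonconvex superlevel set.
\end{theorem}

Nonconvex level sets in convex domains were found in \cite{HNS} for certain semilinear equations, and in \cite{LMQS} for the $3$-Hessian equation.

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm1}}
Let $\varphi\in C^2$ touch $\Phi(u_{p,\mu})$ from above at $x\in\Omega_\mu$. Put $\theta=D\varphi(x)$ and $A=D^2\varphi(x)$. Let $(x_0,x_1)$ be a maximizing pair and $s_i=u_i(x_i)$, so that $s=u_{p,\mu}(x)$. We must show that $G_\mu(x,s,\theta,A)\ge0$. For $y_i\in\overline\Omega_i$ near $x_i$,
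\begin{equation}\label{touch}
\mu_0v_0(y_0)+\mu_1v_1(y_1)\le\varphi(\mu_0y_0+\mu_1y_1),
\end{equation}
with equality at $(x_0,x_1)$.

Suppose first that both points are interior. As in \cite{ALL,CF}, we apply the theorem on sums \cite[Theorem 3.2]{UG} to \eqref{touch}. For each $\e>0$ it gives matrices $A_0,A_1$ such that $(\theta,A_i)\in\overline J^{2,+}v_i(x_i)$ and \eqref{mat} holds with $A+\e A^2$ in place of $A$. Thus $G_i(x_i,s_i,\theta,A_i)\ge0$, and $(S_{\mu,p})$ yields $G_\mu(x,s,\theta,A+\e A^2)\ge0$. Let $\e\to0$.

By Lemma \ref{conv} and symmetry, the remaining case is $p>0$, $x_0\in\partial\Omega_0$, $x_1\in\Omega_1$. Taking $y_1=x_1$ in \eqref{touch} gives $v_0(y_0)\le C|y_0-x_0|$, which contradicts (B1). So assume (B2).

Taking $y_0=x_0$ in \eqref{touch} gives $G_1(x_1,s_1,\theta,\mu_1A)\ge0$. Fix $\e>0$ and put $A_1=\mu_1(A+\e I)$. By strict ellipticity, $G_1(x_1,s_1,\theta',A_1)>0$ for all $\theta'$ near $\theta$; choose $\theta'\ne0$. For $K$ large and $h=\mu_0h_0+\mu_1h_1$,
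\[
\mu_1A_1[h_1]=(A+\e I)[h-\mu_0h_0]\le(A+2\e I)[h]+\mu_0K|h_0|^2 .
\]
So the matrices $-KI$, $A_1$ and $A+2\e I$ satisfy \eqref{mat}. Apply $(S_{\mu,p})$ with the points $(y,\sigma)$ provided by (B2), and let $(y,\sigma)\to(x_0,0)$. We get $G_\mu(x,s,\theta',A+2\e I)\ge0$. Finally let $\theta'\to\theta$ and $\e\to0$. \qed

\subsection{Proof of Proposition \ref{converse}}
Take data that satisfy \eqref{mat} and violate \eqref{imp}. For a matrix $N$ and small $\delta>0$, put $N^\delta=N(I-\delta N)^{-1}$. Then
\[
N^\delta[h]=\max_k\big(N[k]-\delta^{-1}|h-k|^2\big).
\]
By this formula and the convexity of $|\cdot|^2$, the matrices $A_0^\delta,A_1^\delta,A^\delta$ still satisfy \eqref{mat}. The difference $A_i^\delta-A_i$ is nonnegative, and it is nonzero unless $A_i=0$. In either case the hypotheses give $G_i(x_i,s_i,\theta,A_i^\delta)>0$.

Replace $A$ by $A^\delta$ and $A_i$ by $A_i^\delta-\delta'I$, with $\delta$ and then $\delta'>0$ small. Now $G_0,G_1>0>G_\mu$ at the given data, and \eqref{mat} is strict for $(h_0,h_1)\ne0$. Let
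\[
v_i(x_i+h)=\Phi(s_i)+\langle\theta,h\rangle+\tfrac12A_i[h].
\]
The functions $\Phi^{-1}(v_i)$ are strict subsolutions in small balls centered at $x_i$. The function $\mu_0v_0(y_0)+\mu_1v_1(y_1)$ is strictly concave on each affine space $\mu_0y_0+\mu_1y_1=x$. Its maximum point depends affinely on $x$, and it is $(x_0,x_1)$ for $x=\mu_0x_0+\mu_1x_1$. The maximum is therefore a quadratic polynomial in $x$. At $\mu_0x_0+\mu_1x_1$ it has value $\Phi(s)$, gradient $\theta$ and Hessian at most $A$. So it satisfies $G_\mu<0$ near that point. \qed

\subsection{Proof of Theorem \ref{thm2}}
We use a two-point function in the style of Korevaar \cite{Kor}:
\[
Z(x_0,x_1)=v_\mu(\mu_0x_0+\mu_1x_1)-\mu_0v_0(x_0)-\mu_1v_1(x_1)\ge0\qquad\text{in }\Omega_0\times\Omega_1 .
\]
Let $\mathcal C=\{Z=0\}$. Regard $a_0,a_1$ as $C^2$ functions of $(x_0,x_1)$, through \eqref{ai} with $s_i=u_i(x_i)$.

\emph{Step 1. For every $h\in\R^n$, the set $\mathcal C$ is invariant under the field $X_h=(a_0h,a_1h)$.}
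Let the closed ball of center $z^*=(x_0^*,x_1^*)$ and radius $\rho$ meet $\mathcal C$ only at a boundary point $\bar z$. Put
\[
\omega=a_0(x_0-x_0^*)+a_1(x_1-x_1^*).
\]
By Lemma \ref{bony}, it suffices to show that $\omega(\bar z)=0$. Suppose not, and fix a closed ball $N\subset\Omega_0\times\Omega_1$, centered at $\bar z$, on which $\omega\ne0$. Let
\[
\psi(z)=e^{-\beta|z-z^*|^2}-e^{-\beta\rho^2}.
\]
The constants below, including those in $O(\cdot)$, do not depend on $\beta\ge1$ or on $\e$.

Given $\beta$, choose $0<\e\le\beta^{-2}$ so small that $Z-\e\psi>0$ on $\partial N$. Since $Z-\e\psi$ vanishes at $\bar z$, it has a minimum $m\le0$ at an interior point $z=(x_0,x_1)$ of $N$. Put
\[
\eta=\e e^{-\beta|z-z^*|^2},\quad x=\mu_0x_0+\mu_1x_1,\quad\theta_i=Dv_i(x_i),\quad A_i=D^2v_i(x_i),
\]
and freeze $s_i,s,a_i,\omega$ at $z$. From $0\le Z(z)\le\eta$ we get $u_\mu(x)=s+O(\eta)$.

The variation $(x_0+\mu_1k,x_1-\mu_0k)$ leaves $x$ fixed. Differentiating $Z-\e\psi$ along it gives $\theta_1=\theta_0+O(\beta\eta)$. Since $G_1$ is regular, there is a constant $K$ such that, for large $\beta$,
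\[
G_1(x_1,s_1,\theta_0,A_1+K\beta\eta I)\ge0 .
\]
Also $G_0(x_0,s_0,\theta_0,A_0)\ge0$. Hence $(T_{\mu,p})$ gives
\[
G_\mu(x,s,\theta_0,\hat A)\ge0,\qquad\text{with}\quad\hat A=\mu_0a_0^2A_0+\mu_1a_1^2A_1+O(\beta\eta).
\]
On the other hand, the function
\[
\varphi(x+h)=\mu_0v_0(x_0+a_0h)+\mu_1v_1(x_1+a_1h)+\e\psi(x_0+a_0h,x_1+a_1h)+m
\]
touches $v_\mu$ from below at $x$, and
\[
D\varphi(x)=\theta_0+O(\beta\eta),\qquad D^2\varphi(x)=\hat A+4\beta^2\eta\,\omega\otimes\omega+O(\beta\eta).
\]
All these quantities remain in a fixed compact set, because $\beta^2\eta\le1$. The regularity of $G_\mu$ then gives
\[
0\ge G_\mu\big(x,u_\mu(x),D\varphi(x),D^2\varphi(x)\big)\ge c\beta^2\eta-C\beta\eta ,
\]
which is false for large $\beta$.

\emph{Step 2. The integral curves in $\mathcal C$ are straight.}
The variation used above shows that $Dv_0(x_0)=Dv_1(x_1)=:\theta$ on $\mathcal C$. Along an integral curve of $X_h$ in $\mathcal C$, the derivative of $\log u_i(x_i)$ is
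\[
a_is_i^{-p}\langle\theta,h\rangle=s^{-p}\langle\theta,h\rangle,
\]
which does not depend on $i$. So $u_0(x_0)/u_1(x_1)$ is constant along the curve, and therefore so are $a_0$ and $a_1$.

\emph{Step 3. Conclusion.}
Freeze $a_i$ at $(\bar x_0,\bar x_1)$. Let $D$ be the component containing $0$ of the open set
\[
\{h:\ \bar x_0+a_0h\in\Omega_0,\ \bar x_1+a_1h\in\Omega_1\}.
\]
Following polygonal paths in $D$, Steps 1 and 2 show that $(\bar x_0+a_0h,\bar x_1+a_1h)\in\mathcal C$ for all $h\in D$. They also show that $U(h)=u_i(\bar x_i+a_ih)/u_i(\bar x_i)$ is the same function for $i=0,1,\mu$.

At a point of $\partial D$, one of the points $\bar x_0+a_0h$, $\bar x_1+a_1h$ lies on the boundary of its domain. Thus $U\to0$ at $\partial D$. Each $u_i$ is continuous and positive in $\Omega_i$, so the open set $\bar x_i+a_iD$ is relatively closed in $\Omega_i$. By connectedness it equals $\Omega_i$, for $i=0,1,\mu$.

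With $\nu_i=\mu_ia_i$, it follows that $\nu_0D+\nu_1D=D$. By iteration, $(1-\tau)D+\tau D\subseteq D$ for a dense set of $\tau\in[0,1]$. As $D$ is open, it is convex. Finally, \eqref{main} becomes
\[
U(\nu_0h_0+\nu_1h_1)\ge M_p(U(h_0),U(h_1);\nu_1),
\]
so the continuous function $\Phi(U)$ is concave. \qed

\subsection{Proof of Theorem \ref{thm3}}
Multiplying the solutions by a constant, we may take $\lambda=1$ and the equation $\M^+(D^2u)+m=0$, with $m=n-1$. Write $x=(y,t)\in\R^m\times\R$. The function $P=t-|y|^2/2$ solves this equation. For small $\e>0$, put $T=\e^{-1/4}$ and
\[
\Omega_0=\{P-\e t^2>0\},\qquad\Omega_1=\{P+\e t^2>0,\ 0<t<T\}.
\]
The first set is an ellipsoid. The second is bounded by one sheet of a hyperboloid and by a hyperplane. Both are bounded and convex.

We claim that $P\ge-8\e^2T^3$ in $\Omega_{1/2}$. Let $(y_i,t_i)\in\Omega_i$. Then $|y_i|\le r_i$, where
\[
r_0^2=2t_0-2\e t_0^2,\qquad r_1^2=2t_1+2\e t_1^2\le4T .
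\]
At the midpoint,
\[
P\ge\frac{t_0+t_1}2-\frac{(r_0+r_1)^2}8=\frac\e2(t_0^2-t_1^2)+\frac{(r_1-r_0)^2}8 .
\]
This is nonnegative if $d=t_1-t_0\le0$. If $d>0$, then $r_1-r_0\ge d/(2\sqrt T)$, and so
\[
P\ge-\e Td+\frac{d^2}{32T}\ge-8\e^2T^3 .
\]
This proves the claim. By comparison, $u_{1/2}(0,1)\le1+8\e^{5/4}$.

We have $u_0=\frac m{m+2\e}(P-\e t^2)$. To estimate $u_1$, let $L=\Delta_y+\Lambda\partial_{tt}$, so that $Lu\le\M^+(D^2u)$. The function
\[
b=4T\exp\Big(\frac{t-T}{2\sqrt{\Lambda T}}\Big)\cos\frac{\langle y,e_1\rangle}{2\sqrt T}
\]
satisfies $Lb=0$, and $b\ge P+\e t^2$ on $\partial\Omega_1$. Hence
\[
u_1\ge\frac m{m-2\Lambda\e}\,(P+\e t^2-b)\qquad\text{in }\Omega_1 .
\]
Near $(0,1)$ we have $b=o(\e)$. Put $\kappa=1+(\Lambda+1)/m$, $x_0=(0,1+\kappa\e)$ and $x_1=(0,1-\kappa\e)$. The formulas above give
\[
u_i(x_i)\ge1+\frac{\Lambda-1}m\,\e+o(\e),\qquad i=0,1 .
\]
This proves \eqref{fail} for small $\e$.

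Now fix these sets and points. Let $U_R$ be the solution in the convex domain
\[
\{(x,z)\in\R^{n+1}:\ 0<z<R,\ x\in\Omega_{z/R}\}.
\]
These domains lie in a fixed cylinder $\{|x|<\rho\}$. So the functions $U_R$, extended by zero, are uniformly bounded and uniformly H\"older continuous.

Translate them in $z$ by $\sqrt R$, $R/2$ and $R-\sqrt R$, and let $R\to\infty$. Subsequences converge to bounded solutions in $\Omega_i\times\R$ vanishing on the boundary, for $i=0,\frac12,1$ respectively. Such solutions are unique, because $(2\rho^2-|x|^2)\cosh\beta z$ is a supersolution of $\M^+=0$ for small $\beta>0$. The limits are therefore the functions $u_i(x)$.

By \eqref{fail}, for large $R$ the value of $U_R$ at the midpoint of $(x_0,\sqrt R)$ and $(x_1,R-\sqrt R)$ is smaller than its values at both points. \qed

\section{Rearrangements}

Write $\ell^\pm$ for the principal eigenvalue of $\M^\pm$. For convex $\Omega$, the rotation argument of \cite[Section 6]{S} and the Brunn--Minkowski inequality of \cite{CF} give $\ell^-(\Omega)\ge\ell^-(\Omega^\sharp)$, where $\Omega^\sharp$ is the ball of the same mean width. The ball $\Omega^\star$ of the same volume is smaller, so comparison with $\Omega^\star$ is a stronger statement.

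Let $J$ solve $J''+\frac{n-1}rJ'+J=0$ with $J(0)=1$ and $J'(0)=0$. Let $j_n$ be the first positive zero of $J''$.

\begin{theorem}\label{FK}
\begin{itemize}
\item[(i)] If $\Lambda/\lambda\le1+j_n^2/(n-1)^2$, then $\ell^-(\Omega)\ge\ell^-(\Omega^\star)$ for every bounded domain $\Omega$.
\item[(ii)] For all $\lambda\le\Lambda$, there is a spherical shell $\Omega$ with $\ell^-(\Omega)\le C_n(\lambda/\Lambda)^{1/n}\ell^-(\Omega^\star)$, where $C_n$ depends only on $n$.
\item[(iii)] If $\Lambda>\lambda$, there are smooth convex domains $\Omega$, arbitrarily close to a ball in $C^2$, with $\ell^+(\Omega)<\ell^+(\Omega^\star)$.
\end{itemize}
\end{theorem}

The bound in (i) is $4.38\ldots$ for $n=2$ and $2.08\ldots$ for $n=3$.

In a ball of radius $R$, the eigenfunction of $\M^\pm$ is a radial function $v(r)$, by uniqueness. The minimum principle and Hopf's lemma give $v'<0$ on $(0,R]$. The equation then gives $v''(0)<0<v''(R)$.

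\begin{proof}[Proof of (i)]
We integrate over level sets, as in Talenti's method \cite{Tal} and in \cite{CF2}. The new ingredients are a linearization depending on the level and a curvature term, which is estimated by Lemma \ref{mink}. Normalize $\Lambda=1$.

\emph{Step 1. A radial weight.} Let $R$ be the radius of $\Omega^\star$ and $\ell^\star=\ell^-(\Omega^\star)$. Then
\[
a(r)v''+\frac{n-1}rv'+\ell^\star v=0,
\]
where $a=\lambda$ if $v''>0$ and $a=1$ otherwise. Up to $r_0=j_n/\sqrt{\ell^\star}$, we have $a=1$ and $v$ is a multiple of $J(\sqrt{\ell^\star}\,r)$. The function $q=-rv'/v$ satisfies
\[
rq'=q+q^2-\frac{r^2v''}v,\qquad a\,\frac{r^2v''}v=(n-1)q-\ell^\star r^2 .
\]
In particular $q(r_0)=q_0:=j_n^2/(n-1)$. If $r\ge r_0$ and $q\le q_0$, then $v''\le0$ and so $q'>0$. Hence $q\ge q_0$ on $[r_0,R)$.

Let $\gamma=(n-1)(1/a-1)$. This function vanishes on $[0,r_0]$, and $\gamma\le q_0$ by hypothesis. Thus $\gamma\le q$ everywhere, and the Lipschitz function
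\[
\phi(r)=v(r)\exp\int_0^r\frac{\gamma(\rho)}\rho\,d\rho
\]
is nonincreasing. The equation for $v$ reads $(r^{n-1}\phi v'/v)'=-\ell^\star r^{n-1}\phi/a$. Integrating it, we get
\begin{equation}\label{adj}
r^{n-1}|\phi'|+\gamma r^{n-2}\phi=\ell^\star\Psi(r),\qquad\Psi(r):=\int_0^r\rho^{n-1}\frac{\phi(\rho)}{a(\rho)}\,d\rho .
\end{equation}

\emph{Step 2. A smooth subsolution.} Let $D\Subset\Omega$ be a smooth domain and $\ell=\ell^-(D)$. It suffices to prove that $\ell\ge\ell^\star$. The eigenfunction of $D$, extended by zero, satisfies
\[
\tr(QD^2u)+\ell u\ge0
\]
in the sense of distributions in $\R^n$, for each constant matrix $Q$ with $\lambda I\le Q\le I$. Mollifying, we obtain a nonzero $U\in C_c^\infty(\Omega)$, $U\ge0$, that satisfies all these inequalities pointwise.

For $0\le t<M=\max U$, define $r(t)\le R$ by $|\{U>t\}|=\omega_nr(t)^n$. Where $DU\ne0$, let $\nu=DU/|DU|$. The mean curvature $H$ of the level set satisfies $\Delta U-D^2U[\nu]=-H|DU|$. With $a=a(r(U))$, choose
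\[
Q=aI+(1-a)(I-\nu\otimes\nu)\ \ \text{if }H>0,\qquad Q=aI\ \ \text{otherwise}.
\]
We obtain
\begin{equation}\label{pw}
-\Delta U+\gamma(r(U))\frac{H^+}{n-1}|DU|\le\frac{\ell\,U}{a(r(U))}\qquad\text{in }\{DU\ne0\}.
\end{equation}

\emph{Step 3. Integration.} The function $g(t)=\phi(r(t))$ is nonnegative and nondecreasing. We multiply \eqref{pw} by $g(U)$ and integrate over $\{DU\ne0\}$. Recall that $\Delta U=0$ a.e. on $\{DU=0\}$.

The function $I(t)=-\int_{\{U>t\}}\Delta U$ is continuous, and it equals $\int_{\{U=t\}}|DU|$ at regular values. By Sard's theorem, these form an open set of full measure in $(0,M)$; in particular $I\ge0$. On this set $r$ is smooth and $n\omega_nr^{n-1}|r'|=\int_{\{U=t\}}|DU|^{-1}$. The Cauchy--Schwarz and isoperimetric inequalities give $I|r'|\ge n\omega_nr^{n-1}$. Therefore
\[
-\int g(U)\Delta U\,dx\ge\int_{(0,M)}I\,dg\ge\int_0^MIg'\,dt\ge n\omega_n\int_0^Mr^{n-1}|\phi'(r)|\,dt .
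\]
By the coarea formula and Lemma \ref{mink}, the curvature term contributes at least
\[
n\omega_n\int_0^M\gamma(r)\,r^{n-2}\phi(r)\,dt .
\]
By the layer cake and coarea formulas, the right-hand side contributes
\[
\ell\,n\omega_n\int_0^M\!\int_t^M\frac{\phi(r(\tau))}{a(r(\tau))}\,r(\tau)^{n-1}|r'(\tau)|\,d\tau\,dt\le\ell\,n\omega_n\int_0^M\Psi(r(t))\,dt .
\]
In view of \eqref{adj}, we conclude that $\ell^\star\int_0^M\Psi(r(t))\,dt\le\ell\int_0^M\Psi(r(t))\,dt$.
\end{proof}

\begin{proof}[Proof of (ii)]
Again let $\Lambda=1$. In the unit ball $B$, take $u=e^{-\beta r^2}$ with $\beta=(n-1)/(4\lambda)$. Then
\[
\M^-(D^2u)\le\lambda u''+\frac{n-1}ru'\le\big(4\lambda\beta^2-2(n-1)\beta\big)u=-\frac{(n-1)^2}{4\lambda}\,u .
\]
So $\ell^-(B)\ge(n-1)^2/(4\lambda)$.

Now let $d=\sqrt\lambda$ and $\Omega=\{1<|x|<1+2d\}$. Take $u=\tau^2$, where $\tau=1-(r-1-d)^2/d^2$. Then $|u'|\le4\tau/d$ and $u''=(8-12\tau)/d^2$. It follows that
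\begin{align*}
\M^-(D^2u)&\ge2-4(n-1)\tau/d\ge-2(n-1)^2u/d^2&&\text{if }\tau\le\tfrac12,\\
\M^-(D^2u)&\ge-4/d^2-4(n-1)/d\ge-16n\,u/d^2&&\text{if }\tau\ge\tfrac12 .
\end{align*}
Hence $\ell^-(\Omega)\le16n^2/\lambda$. Since $|\Omega|\le C_n\sqrt\lambda$, scaling gives $\ell^-(\Omega^\star)\ge c_n\lambda^{-1-1/n}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\ell=\ell^+(B)$, and normalize the eigenfunction by $v'(1)=-1$. We construct a subsolution, with the same $\ell$, in a domain of smaller volume.

Put $a(r)=\Lambda$ where $v''>0$, and $a(r)=\lambda$ elsewhere. Continue $v$ slightly beyond $r=1$ by its differential equation. Fix $r_1<1<r_2$ such that $v''>0>v'$ on $[r_1,r_2]$. In polar coordinates $x=re$, let
\[
L=a(r)\partial_{rr}+\lambda\Big(\frac{n-1}r\partial_r+\frac1{r^2}\Delta_{S^{n-1}}\Big).
\]
Then $Lu\le\M^+(D^2u)$ for all $u$, and $Lv+\ell v=0$. A bar will denote the mean over $S^{n-1}$.

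\emph{Step 1. The first order term.} Let $Y$ be a spherical harmonic of large degree $k$, with $\overline{Y^2}=1$. Let $f(r)Y(e)$ be a nonzero solution of $Lu+\ell u=0$ that is regular at the origin. It is of class $C^{1,1}$, and smooth for $r_1\le r\le r_2$. The function $q=rf'/f$ satisfies $q(0+)=k$ and
\[
a(rq'+q^2-q)+\lambda(n-1)q+\ell r^2=\lambda k(k+n-2).
\]
Let $c_0=\frac12\sqrt{\lambda/\Lambda}$. For large $k$, this equation gives $q'<0$ when $q$ is near $2k$, and $q'>0$ when $q$ is near $c_0k$. So $c_0k\le q\le2k$, and $f$ has no positive zero. Normalizing $f(1)=1$, we obtain
\begin{equation}\label{fk}
f'(1)\le2k,\qquad(f/r)'\ge(c_0k-1)\,r^{2k}\quad\text{on }[r_1,1].
\end{equation}

\emph{Step 2. The second order term.} For $r_1\le r\le r_2$, define
\[
\eta=\frac{(f/r)'}{v''-v'/r}\,\nabla_{S^{n-1}}Y,\qquad E=(\Lambda-\lambda)(v''-v'/r)\,|\eta|^2 .
\]
Fix a smooth function $\chi(r)\in[0,1]$, independent of $k$, that vanishes for $r\le r_1$ and equals $1$ for $r\ge(1+r_1)/2$. The function $|\nabla_{S^{n-1}}Y|^2$ is a finite sum of spherical harmonics. So, by solving finitely many ordinary differential equations, we find a smooth $\psi$ with
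\[
L\psi+\ell\psi=\chi\,(1-E),\qquad\psi=0\quad\text{for }r\le r_1 .
\]
Set $u=v+\e fY+\e^2\psi$. For $r\ge r_1$, let $e_\e$ be the unit vector in the direction of $e+\e\eta$. The tangential part of $D^2(fY)e$ is $(f/r)'\nabla_{S^{n-1}}Y$. Expanding in $\e$, with $k$ fixed, we get
\[
\M^+(D^2u)\ge\lambda\Delta u+(\Lambda-\lambda)D^2u[e_\e]=Lu+\e^2E+O(\e^3).
\]
Combine this with $\M^+(D^2u)\ge Lu$, using the weights $\chi$ and $1-\chi$. For small $\e$ we find
\[
\M^+(D^2u)+\ell u\ge\chi\,\big(\e^2+O(\e^3)\big)\ge0\qquad\text{a.e. in }\{r<r_2\}.
\]
As $u\in C^{1,1}$, it is a viscosity subsolution. Hence $\Omega_\e=\{r<r_2,\ u>0\}$ satisfies $\ell^+(\Omega_\e)\le\ell$.

\emph{Step 3. The volume.} By the implicit function theorem, $\Omega_\e$ is smooth, tends to $B$ in $C^2$, and has boundary
\[
r=1+\e Y+\e^2\Big[\big(\tfrac12v''(1)+f'(1)\big)Y^2+\psi(1,\cdot)\Big]+O(\e^3).
\]
Thus $\Omega_\e$ is convex for small $\e$, and
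\[
|\Omega_\e|=|B|+n\omega_n\e^2\Big[\frac{n-1}2+\frac{v''(1)}2+f'(1)+\bar\psi(1)\Big]+O(\e^3).
\]
Average the equation for $\psi$ over the sphere, multiply it by $r^Nv$ with $N=(n-1)\lambda/\Lambda$, and integrate over $(r_1,1)$. This gives
\[
\Lambda\bar\psi(1)=\int_{r_1}^1r^Nv\,\chi\,(1-\bar E)\,dr .
\]
The mean of $|\nabla_{S^{n-1}}Y|^2$ is $k(k+n-2)$, so \eqref{fk} gives $\bar E\ge ck^4r^{4k}$. Also $v\ge c(1-r)$. Hence $\bar\psi(1)\le C-ck^2$, with positive constants independent of $k$. Since $f'(1)\le2k$, the bracket in the expansion of $|\Omega_\e|$ is negative for large $k$.

Fix such a $k$. For small $\e$ we have $|\Omega_\e|<|B|$, and so $\ell^+(\Omega_\e^\star)>\ell\ge\ell^+(\Omega_\e)$.
\end{proof}

\section{Examples}

\subsection{Equality in the Brunn--Minkowski inequality for eigenvalues}
The inequality in the next statement is proved in \cite{CF} for Lipschitz domains with a uniform exterior sphere condition. Our contribution is the equality case.

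\begin{corollary}\label{BM}
Let $F$ be as in Section \ref{eig} and concave, for instance $F=\M^-$. Let $\Omega_0,\Omega_1$ be bounded Lipschitz domains. Then
\[
\ell_F(\Omega_\mu)^{-1/2}\ge\mu_0\,\ell_F(\Omega_0)^{-1/2}+\mu_1\,\ell_F(\Omega_1)^{-1/2},
\]
with equality if and only if $\Omega_0$ and $\Omega_1$ are convex and homothetic.
\end{corollary}

\begin{proof}
Equality for convex homothetic sets follows from scaling. For the rest, dilate the two sets and change $\mu$ so that $\ell_F(\Omega_0)=\ell_F(\Omega_1)=1$. It suffices to show that $\ell_F(\Omega_\mu)\ge1$ forces the sets to be convex translates of each other, since then $\ell_F(\Omega_\mu)=1$.

Take $p=0$ and $F_i=F(X)+s$. These operators are regular, and $G_i=s\,(F(A+\theta\otimes\theta)+1)$. So $(T_{\mu,0})$ follows from concavity. By Theorem \ref{thm1}, the convolution $w=u_{0,\mu}$ of the two eigenfunctions is a subsolution.

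If $\ell_F(\Omega_\mu)\ge1$, there is a positive supersolution $V\in C^2(\Omega_\mu)$. We produce a contact point as in \cite{BNV}. Choose a compact set $K\subset\Omega_\mu$ with $|\Omega_\mu\setminus K|$ small, and let $\tau=\max_K(w/V)$. The function $z=w-\tau V$ satisfies $\M^+(D^2z)+z\ge0$. Moreover, $z^+$ vanishes on $K$ and tends to zero at $\partial\Omega_\mu$. The Alexandrov--Bakelman--Pucci estimate \cite{CC} gives
\[
\sup z^+\le C\,|\Omega_\mu\setminus K|^{1/n}\sup z^+,
\]
with $C$ independent of $K$. So $z\le0$.

Thus $u_\mu=\tau V$ satisfies \eqref{main}. Equality holds at some pair, and this pair is interior by Lemma \ref{conv}. Theorem \ref{thm2} applies, with $a_0=a_1=1$.
\end{proof}

\subsection{The $2$-Hessian operator in nonconvex sets}\label{sechess}
Let $\sigma_2(N)=\frac12\big((\tr N)^2-|N|^2\big)$. For $f>0$, consider the equation $\sigma_2(-D^2u)=f(u)$ with the admissibility condition $\Delta u<0$. It is equivalent to $F=0$, where
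\[
F(s,X)=\tr X+\sqrt{|X|^2+2f(s)} .
\]
This operator is strictly elliptic. We treat the torsion problem, $f=1$ and $p=1/2$, and the eigenvalue problem, $f=s^2$ and $p=0$. In both cases, $G(s,\theta,A)<0$ means that
\[
-s^pA-(1-p)\,\theta\otimes\theta\in\Gamma:=\big\{N:\ \tr N>\sqrt{|N|^2+2}\big\}.
\]
The complement of $\Gamma$ is closed and not convex, so $(T_{\mu,p})$ fails.

Condition $(S_{\mu,p})$ holds. To see this, put $N_i=-s_i^pA_i$, $N=-s^pA$, $\nu_i=\mu_ia_i$ and $h_i=a_ik_i$. Then \eqref{mat} becomes the hypothesis of the next lemma, whose conclusion is the contrapositive of \eqref{imp}.

\begin{lemma}\label{alg}
Let $\nu_0,\nu_1>0$ with $\nu_0+\nu_1=1$. Suppose that
\[
N[\nu_0k_0+\nu_1k_1]\le\nu_0N_0[k_0]+\nu_1N_1[k_1]\qquad\text{for all }k_0,k_1\in\R^n .
\]
If $\zeta\in\R^n$ and $N-\zeta\otimes\zeta\in\Gamma$, then $N_i-\zeta\otimes\zeta\in\Gamma$ for $i=0$ or $i=1$.
\end{lemma}

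For positive definite matrices, the two estimates in the proof are in \cite{ALL} and \cite{LMQS} respectively; the second is proved there with hyperbolic polynomials. Our formula \eqref{sos}, suggested by Br\"and\'en's representation of hyperbolicity cones \cite{Br}, also covers indefinite matrices.

\begin{proof}
Choose coordinates with $\zeta=|\zeta|e_1$. Put $t(N)=\sum_{j\ge2}N[e_j]$ and $q(N)=\sigma_2(N)/t(N)$. Since $\sigma_2(N-\zeta\otimes\zeta)=\sigma_2(N)-|\zeta|^2t(N)$, we have
\begin{equation}\label{char}
N-\zeta\otimes\zeta\in\Gamma\quad\Longleftrightarrow\quad t(N)>0\ \text{ and }\ q(N)-\frac1{t(N)}>|\zeta|^2 .
\end{equation}
The hypothesis gives $N_i\ge\nu_iN$, so $t(N_i)>0$. Take $k_i=\tau_ie_j$, with $\tau_i$ proportional to $1/t(N_i)$ and $\nu_0\tau_0+\nu_1\tau_1=1$. Summing over $j\ge2$ gives
\begin{equation}\label{tt}
\frac1{t(N)}\ge\frac{\nu_0}{t(N_0)}+\frac{\nu_1}{t(N_1)} .
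\end{equation}
For $y\perp e_1$, let
\[
R_N(y)=\sum_{2\le j<l\le n}N[y_je_l-y_le_j]=|y|^2t(N)-N[y].
\]
We claim that, whenever $t(N)>0$,
\begin{equation}\label{sos}
q(N)=\min\Big\{N[e_1+y^1]+R_N(y^1)+\frac12\sum_{j=2}^n\big(N[e_j-y^j]+R_N(y^j)\big)\Big\},
\end{equation}
where the minimum is over $y^1,\dots,y^n\perp e_1$. Indeed, let $b^j$ be the projection of $Ne_j$ onto $e_1^\perp$, and write $t=t(N)$. The expression in braces equals
\[
N[e_1]+2\langle b^1,y^1\rangle+t|y^1|^2+\frac t2+\frac12\sum_{j\ge2}\big(t|y^j|^2-2\langle b^j,y^j\rangle\big).
\]
Its minimum is
\[
N[e_1]-\frac{|b^1|^2}t+\frac t2-\frac1{2t}\sum_{j\ge2}|b^j|^2=q(N).
\]

Each term in \eqref{sos} is a positive multiple of the form $N$, evaluated at an affine function of $(y^1,\dots,y^n)$. Test \eqref{sos} for $N$ with the $\nu$-average of the minimizers for $N_0$ and $N_1$. The hypothesis then gives $q(N)\le\nu_0q(N_0)+\nu_1q(N_1)$. Together with \eqref{tt} and \eqref{char}, this proves the lemma.
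\end{proof}

In a smooth bounded domain with positive mean curvature, the problem $\sigma_2(-D^2u)=\ell u^2$ has a positive admissible solution $u\in C^\infty(\Omega)\cap C^{1,1}(\overline\Omega)$ vanishing on $\partial\Omega$, for exactly one value $\ell=\ell_2(\Omega)$ \cite{Wang}.

\begin{theorem}\label{hess}
\begin{itemize}
\item[(i)] Let $\Omega_0,\Omega_1$ be bounded open sets. For $i=0,1,\mu$, let $u_i\in C^2(\Omega_i)\cap C(\overline\Omega_i)$ be a positive admissible solution of $\sigma_2(-D^2u)=1$, with $u_i=0$ on $\partial\Omega_i$ for $i=0,1$. Then \eqref{main} holds with $p=1/2$.
\item[(ii)] Let $\Omega_0$, $\Omega_1$ and $\Omega\supseteq\Omega_\mu$ be smooth bounded domains with positive mean curvature. Then
\[
\ell_2(\Omega)^{-1/4}\ge\mu_0\,\ell_2(\Omega_0)^{-1/4}+\mu_1\,\ell_2(\Omega_1)^{-1/4}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Condition (B2) holds, because $G(\sigma,\theta,-KI)\ge\sqrt2-nK\sqrt\sigma$. By Theorem \ref{thm1}, $u_{1/2,\mu}$ is a subsolution. For every $\e>0$, the function $(1+\e)u_\mu$ is a classical strict supersolution, so it lies above $u_{1/2,\mu}$. Let $\e\to0$.

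(ii) By scaling, we may assume that $\ell_2(\Omega_0)=\ell_2(\Omega_1)=1$. Theorem \ref{thm1} shows that the convolution $w=u_{0,\mu}$ of the eigenfunctions is a subsolution for $f=s^2$. Suppose that $\ell_2(\Omega)>1$, and let $V$ be the eigenfunction of $\Omega$.

For $x=\mu_0x_0+\mu_1x_1$, we have $\operatorname{dist}(x,\partial\Omega)\ge\mu_i\operatorname{dist}(x_i,\partial\Omega_i)$. The functions $u_i$ are Lipschitz, and $V$ is superharmonic. So Hopf's lemma gives $w\le CV$.

Choose $\kappa\in(0,1)$ with $\kappa^2\ell_2(\Omega)>1$. Since $-D^2(V^\kappa)\ge\kappa V^{\kappa-1}(-D^2V)$, every positive multiple of $V^\kappa$ is a classical strict supersolution. The ratio $w/V^\kappa$ tends to zero at $\partial\Omega_\mu$. Hence such a multiple touches $w$ from above at an interior point, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo, L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022), 51--85; arXiv:1906.00322.

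\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BL} I. Birindelli, F. Leoni, \emph{Symmetry minimizes the principal eigenvalue: an example for the Pucci's sup operator}, Math. Res. Lett. 21 (2014), 953--967.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{Br} P. Br\"and\'en, \emph{Hyperbolicity cones of elementary symmetric polynomials are spectrahedral}, Optim. Lett. 8 (2014), 1773--1782.

\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., Providence, 1995.

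\bibitem{Col} A. Colesanti, \emph{Brunn--Minkowski inequalities for variational functionals and related problems}, Adv. Math. 194 (2005), 105--140.

\bibitem{UG} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CF} G. Crasta, I. Fragal\`a, \emph{The Brunn--Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators}, Adv. Math. 359 (2020), 106855.

\bibitem{CF2} G. Crasta, I. Fragal\`a, \emph{Faber--Krahn inequality for homogeneous normalized $p$-Laplacian type operators}, arXiv:2610.23593 (2026).

\bibitem{HNS} F. Hamel, N. Nadirashvili, Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), 499--527.

\bibitem{ILS} K. Ishige, Q. Liu, P. Salani, \emph{Parabolic Minkowski convolutions of viscosity solutions to fully nonlinear equations}, arXiv:1903.08676 (2019).

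\bibitem{Kor} N. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{LMQS} J. Li, X.-N. Ma, G. Qiu, P. Salani, \emph{A Brunn--Minkowski inequality and convexity for the $2$-Hessian eigenvalue in convex domains}, arXiv:2609.09175 (2026).

\bibitem{MV} M. Mallick, R. B. Verma, \emph{Shape optimization for the principal eigenvalue of the Pucci operator in three dimensions}, arXiv:2603.24362 (2026).

\bibitem{QS} A. Quaas, B. Sirakov, \emph{Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators}, Adv. Math. 218 (2008), 105--135.

\bibitem{S} P. Salani, \emph{Combination and mean width rearrangements of solutions of elliptic equations in convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 763--783; arXiv:1311.3233.

\bibitem{Tal} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976), 697--718.

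\bibitem{Wang} X.-J. Wang, \emph{A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. 43 (1994), 25--54.

\end{thebibliography}

\end{document}
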